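\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\disc}{disc}

\title{A Short Proof of the Discrepancy Bound \\ for Non-Additive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of splitting a finite set into $k$ parts so that each of $n$ given $1$-Lipschitz set functions takes nearly the same value on all parts.
Hollender, Manurangsi, Meka, and Suksompong showed that for prime $k$, all differences can be kept below $\sqrt{2n(k-1)(1+\ln(nk))}$.
Their proof rests on a topological theorem about consensus division of a cake.
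We give a short, finite proof that quotes only McDiarmid's inequality and needs no division theorem, triangulation, or continuity argument.

With one more paragraph, the same proof yields the bound $2\sqrt{n\ln(2nk)}$.
A bound of this order was previously obtained from a constrained necklace splitting theorem.
\end{abstract}

\section{Introduction}

Discrepancy theory asks how evenly a ground set can be colored with respect to several criteria at once.
In the classical setting, the criteria are $n$ additive set functions with coefficients in $[-1,1]$, and \citet{Spencer85} proved that two colors can be balanced to within $O(\sqrt n)$, however large the ground set is.
Motivated by fair division, \citet{HMMS25} and \citet{DF25} dropped additivity.
They assumed only that the functions are \emph{$1$-Lipschitz}, meaning that adding or removing one element changes the value by at most~$1$.
Writing $[r] := \{1,\dots,r\}$, the quantity of interest is the following.

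\begin{defn}
For a family $\cF = \{f_1,\dots,f_n\}$ of real-valued functions on the subsets of $[m]$, the \emph{$k$-color discrepancy} is
\[
\disc(\cF,k) := \min_{\chi:[m]\to[k]}\ \max_{i\in[n]}\ \max_{j,\ell\in[k]} \left|f_i(\chi^{-1}(j)) - f_i(\chi^{-1}(\ell))\right|.
\]
\end{defn}

A uniformly random coloring gives a bound that grows with $m$.
The main theorem of \citet{HMMS25} removes this dependence.

\begin{theorem}[\citealp{HMMS25}] \label{thm:source}
If $k$ is prime and $\cF$ consists of $n$ functions that are $1$-Lipschitz, then $\disc(\cF,k) < \sqrt{2n(k-1)\cdot(1+\ln(nk))}$.
\end{theorem}

\subsection{Our Contribution}

We give an elementary proof of Theorem~\ref{thm:source} for every prime $k$, with a marginally smaller bound (Theorem~\ref{thm:main}).

The original proof extends the functions $f_i$ to measurable subsets of an interval and checks that the extensions are continuous.
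It then invokes the consensus $1/k$-division theorem of \citet{SimmonsSu03} and \citet{FHSZ21}, and rounds the few elements that are cut independently at random.
Most of the work lies in the division theorem.
\citet{FHSZ21} derive it from a Tucker-type lemma for triangulations of a star-shaped domain, and prove that lemma by an oriented path-following argument modulo~$k$.

We keep the rounding step and dispense with the division theorem.
Our starting point is that rounding needs much less than an exact division.
Replace each element by $L$ copies, color the copies, and let each element take the color of a random copy.
An error in \emph{any} number of copies is then harmless, provided that this number does not grow with~$L$.
We may therefore replace the simplices of a triangulation by crude ``clusters'' of colorings that are close in Hamming distance.
No space has to be built, subdivided, or oriented, and what remains is a hybrid argument (Lemma~\ref{lem:fill}) and a divisibility argument (Lemma~\ref{lem:row}).

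\paragraph{Many Colors.}
The same two lemmas give the bound $2\sqrt{n\ln(2nk)}$ for prime $k$ (Theorem~\ref{thm:many}), which saves a factor of order $\sqrt k$.

\subsection{Related Work}

The plan of balancing expectations with few split elements and then applying McDiarmid's inequality is due to \citet{HMMS25} and, independently, \citet{DF25}.
The latter prove an $O(\sqrt{n\log(nk)})$ bound by using the constrained necklace splitting theorem of \citet{JPZ21} in a non-additive form.
Their result also covers prime powers $k$, whereas ours does not.

Lemma~\ref{lem:row} is a discrete statement of Borsuk--Ulam type, and its ingredients have a long history.
Its labels and conclusion are those of the $\Z_p$-star Tucker lemma of \citet{FHSZ21}, with clusters in place of simplices.
Labeling a division by its most valuable part goes back at least to \citet{SimmonsSu03}.
The alternating use of the operators $\sigma-1$ and $1+\sigma+\dots+\sigma^{k-1}$ comes from Smith theory.
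See \citet{Walker83} for the argument when $k=2$, and \citet{Ziegler02} and \citet{HSSZ09} for combinatorial treatments of $\Z_k$-Tucker lemmas and of the theorem of \citet{Dold83}.
Lemma~\ref{lem:fill} adapts the standard fact that contiguous simplicial maps are chain homotopic.

The closest argument to ours is Meunier's combinatorial proof \citep{Meunier08,Meunier14} of the necklace splitting theorem of \citet{Alon87}.
It uses the same two operators, but it aims at an exact splitting and develops a theory of polytopal (or simplotopal) chain maps for that purpose.
Our contribution is the formulation in terms of clusters, which suffices for discrepancy and makes such a theory unnecessary.

\section{Preliminaries}

Throughout, $n,m\ge 1$, the number $k$ is prime, and the colors are the elements of $\Z_k$.

\subsection{Anticommuting Variables}

For a finite set $V$, consider integer polynomials in the variables $v\in V$, subject to the rules $uv=-vu$ and $v^2=0$ (that is, the exterior algebra).
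These polynomials have a basis with one monomial for each subset of $V$.
Define a linear operator $\partial$ by $\partial 1 := 0$ and
\[
\partial(v_0v_1\cdots v_r) := \sum_{s=0}^r (-1)^s\, v_0\cdots v_{s-1}v_{s+1}\cdots v_r .
\]
This is well-defined because the right-hand side is alternating in $v_0,\dots,v_r$.
For every variable $v$ and polynomial $w$, the definition gives
\[
\partial v = 1, \qquad \partial(vw) = w - v\,\partial w, \qquad \partial\partial w = 0.
\]
Any map $\alpha: V\to V'$ acts on polynomials by substituting $\alpha(v)$ for each variable $v$, and this action commutes with $\partial$.

\subsection{Concentration Inequality}

The following standard inequality is the only theorem that we quote.

\begin{theorem}[\citealp{McDiarmid89}] \label{thm:mcd}
Let $Y$ be a real function of at most $q$ independent random bits, where $q\ge1$, and suppose that flipping one bit changes $Y$ by at most $1$.
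Then $\Pr[\,|Y-\E Y|\ge t\,]\le 2\exp(-2t^2/q)$ for all $t>0$.
\end{theorem}

\section{A Short Proof of the Discrepancy Bound}

We prove the following statement, which implies Theorem~\ref{thm:source} because $\ln 2<1$.

\begin{theorem}[Main Theorem] \label{thm:main}
If $k$ is prime and $\cF$ consists of $n$ functions that are $1$-Lipschitz, then
\[
\disc(\cF,k)\le\sqrt{2n(k-1)\ln(2nk)}.
\]
\end{theorem}

We view a coloring of $M\ge1$ copies as a \emph{word} in $X := \Z_k^M$.

\begin{defn}
For $r\ge 0$, a set $Q\subseteq X$ is an \emph{$r$-cluster} if
\begin{itemize}
\item any two words of $Q$ differ in at most $r$ positions, and
\item there is a \emph{pattern} $a_0,\dots,a_r\in\Z_k$ such that every word of $Q$ consists of zero or more letters $a_0$, followed by zero or more letters $a_1$, and so on up to $a_r$.
\end{itemize}
Treating the words as anticommuting variables, let $C_r$ be the integer span of the products $x_0x_1\cdots x_r$ for which $\{x_0,\dots,x_r\}$ is an $r$-cluster.
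\end{defn}

For intuition, take $n=1$ and $k=2$, and label each word by its more valuable color.
Overwrite the word $11\cdots1$ with zeros from left to right.
Since the two colors end up exchanged, the label must switch at some step, and there we find a nearly balanced word with at most one change of color.
For general $n$ and $k$, we perform such a sweep $n(k-1)$ times.
The first lemma describes one sweep.

\begin{lemma} \label{lem:fill}
If $z\in C_r$ and $\partial z=0$, then $z=\partial c$ for some $c\in C_{r+1}$.
\end{lemma}

\begin{proof}
Let $\pi_p: X\to X$ overwrite the first $p$ letters of a word with $0$.
If $Q$ is an $r$-cluster and $p\in[M]$, then $\pi_{p-1}(Q)\cup\pi_p(Q)$ is an $(r+1)$-cluster: a new disagreement can arise only at position $p$, and we can prepend $0$ to the pattern.

For $p=1,\dots,M$ in turn, transform the map $\pi_{p-1}$ into $\pi_p$ by changing its value at one word at a time.
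Consider a single step, from a map $\alpha$ to a map $\beta$ that differs from it only at the word $x$.
Write $z=xu+w$, where the polynomials $u$ and $w$ do not involve $x$.
Comparing the terms that contain $x$ in $0=\partial z=u-x\,\partial u+\partial w$ gives $\partial u=0$.
Hence
\[
\alpha(z)-\beta(z)=\big(\alpha(x)-\beta(x)\big)\,\alpha(u)=\partial\big(\beta(x)\,\alpha(xu)\big).
\]
The words of any monomial of $xu$ form an $r$-cluster $Q$ containing $x$, and the corresponding term of $\beta(x)\,\alpha(xu)$ uses only words of $\pi_{p-1}(Q)\cup\pi_p(Q)$.
Thus $\beta(x)\,\alpha(xu)\in C_{r+1}$.

Summing over all steps gives $z-\pi_M(z)\in\partial C_{r+1}$.
As $\pi_M$ is constant, $\pi_M(z)$ is an integer multiple of a single variable.
This integer is $\partial\pi_M(z)=\pi_M(\partial z)=0$.
\end{proof}

A \emph{label} is a pair $(i,j)\in[n]\times\Z_k$, and \emph{row $i$} is the set of labels $\{i\}\times\Z_k$.
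Let $\sigma$ denote the cyclic shift of colors: it adds $1$ to every letter of a word, and it sends the label $(i,j)$ to $(i,j+1)$.

\begin{lemma} \label{lem:row}
Let $d:=n(k-1)$, and let $\lambda: X\to[n]\times\Z_k$ satisfy $\lambda\sigma=\sigma\lambda$.
Then there is a $d$-cluster $Q$ such that $\lambda(Q)$ contains a row.
\end{lemma}

\begin{proof}
Let $T_r:=\sigma-1$ for even $r$ and $T_r:=1+\sigma+\dots+\sigma^{k-1}$ for odd $r$.
These operators commute with $\partial$ and $\lambda$, preserve each of $C_0,C_1,\dots$, and satisfy $T_rT_{r-1}=\sigma^k-1=0$.
Starting from a constant word $c_0\in C_0$, use Lemma~\ref{lem:fill} repeatedly to choose $c_{r+1}\in C_{r+1}$ with
\[
\partial c_{r+1}=T_rc_r.
\]
The lemma applies because $\partial T_0c_0=1-1=0$, and $\partial T_rc_r=T_rT_{r-1}c_{r-1}=0$ for $r\ge1$.

For $r\ge0$, let $B_r$ be the integer span of the products of $r+1$ distinct labels that do not include a whole row.
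Then $\partial B_{r+1}\subseteq B_r$, and $B_d=\{0\}$ by the pigeonhole principle.
Since $k$ is prime, a nonempty set of labels that is fixed by one of $\sigma,\dots,\sigma^{k-1}$ is fixed by $\sigma$, and so contains a row.
The $k$ shifts of any monomial in $B_r$ therefore involve $k$ different sets of labels.
It follows that $B_r$ is a direct sum of copies of $\Z[\sigma]/(\sigma^k-1)$.
As $\sigma^k-1=T_rT_{r-1}$ in the integral domain $\Z[\sigma]$, we obtain
\begin{equation} \label{eq:exact}
b\in B_r \text{ and } T_rb=0 \quad\Longrightarrow\quad b\in T_{r-1}B_r.
\end{equation}

Suppose that the lemma fails.
For $r\le d$, every $r$-cluster is a $d$-cluster, so $\lambda(c_r)\in B_r$.
We find $b_r\in B_r$ such that
\begin{equation} \label{eq:descent}
\lambda(c_r)=T_{r-1}b_r+\partial b_{r+1} \qquad\text{for } r=d,d-1,\dots,0.
\end{equation}
For $r=d$, take $b_d=b_{d+1}=0$.
If \eqref{eq:descent} holds for $r+1$, then applying $\partial$ to it gives $T_r\big(\lambda(c_r)-\partial b_{r+1}\big)=0$, and \eqref{eq:exact} supplies $b_r$.
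Finally, applying $\partial$ to \eqref{eq:descent} for $r=0$ gives $1=k\cdot\partial b_0$.
This is impossible, as $\partial b_0$ is an integer.
\end{proof}

It remains to label each word by its largest imbalance and to sample.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d:=n(k-1)$.
Fix a positive integer $L$, let $M:=mL$, and split $[M]$ into $m$ consecutive blocks of length $L$.
Independently for each $g\in[m]$, choose a uniformly random position $P_g$ in the $g$-th block.
Every word $x\in X$ then defines a random partition of $[m]$ into the sets $S_j(x):=\{g\in[m] \mid x_{P_g}=j\}$ for $j\in\Z_k$.
Let
\[
F_{i,j}(x):=\E\big[f_i(S_j(x))\big] \qquad\text{and}\qquad G_{i,j}(x):=F_{i,j}(x)-\min_{\ell\in\Z_k}F_{i,\ell}(x).
\]
A given position is sampled with probability $1/L$.
Hence, changing one letter of $x$ changes $F_{i,j}(x)$ by at most $1/L$, and $G_{i,j}(x)$ by at most $2/L$.

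Let $\lambda(x)$ be a label $(i,j)$ that maximizes $G_{i,j}(x)$.
Since $G_{i,j+1}(\sigma x)=G_{i,j}(x)$, we can make this choice for the words that begin with $0$ and extend it so that $\lambda\sigma=\sigma\lambda$.
By Lemma~\ref{lem:row}, the labels of some $d$-cluster $Q$ include some row $i$.
Take any $x\in Q$, a color $j$ with $G_{i,j}(x)=0$, and a word $y\in Q$ with $\lambda(y)=(i,j)$.
As $x$ and $y$ differ in at most $d$ positions,
\begin{equation} \label{eq:balanced}
\max_{i',j',\ell}\,\big|F_{i',j'}(y)-F_{i',\ell}(y)\big| = G_{i,j}(y)\le G_{i,j}(x)+\frac{2d}{L}=\frac{2d}{L}.
\end{equation}

The word $y$ changes color at most $d$ times, so it is constant on all but at most $d$ blocks.
For every $i$ and $j$, the value $f_i(S_j(y))$ thus depends on at most $d$ independent bits, namely the indicators of $g\in S_j(y)$ for the non-constant blocks $g$.
Fix any $t>\sqrt{d\ln(2nk)/2}$.
By Theorem~\ref{thm:mcd},
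\[
\Pr\big[\,|f_i(S_j(y))-F_{i,j}(y)|\ge t\,\big]\le 2\exp(-2t^2/d)<\frac{1}{nk}.
\]
Some outcome avoids all $nk$ of these events, and \eqref{eq:balanced} then gives $\disc(\cF,k)\le 2t+2d/L$.
Since $L$ and $t$ were arbitrary, $\disc(\cF,k)\le\sqrt{2d\ln(2nk)}$.
\end{proof}

\section{From Few Colors to Many}

The proof of Theorem~\ref{thm:source} is complete.
In this section, we show that one extra row of labels recovers the bound of \citet{DF25} for prime $k$.
As in their work, the aim is to give every color few intervals.
The extra row is a discrete form of the constraint method of \citet{BFZ14}, and it takes the place of the theorem of \citet{JPZ21}.

\begin{theorem} \label{thm:many}
If $k$ is prime and $\cF$ consists of $n$ functions that are $1$-Lipschitz, then $\disc(\cF,k)\le 2\sqrt{n\ln(2nk)}$.
\end{theorem}

\begin{proof}
We repeat the previous proof with $n+1$ rows and $d:=(n+1)(k-1)$.
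If some color $j$ forms more than $n$ maximal runs in a word, label that word $(n+1,j)$ for one such $j$.
Label all other words as before.
Again, we make these choices for the words that begin with $0$ and extend them so that $\lambda\sigma=\sigma\lambda$.

Let $Q$ be the $d$-cluster given by Lemma~\ref{lem:row}.
Its pattern has $d+1<(n+1)k$ letters, so some color $j$ appears in the pattern at most $n$ times.
No word of $Q$ has the label $(n+1,j)$, and so the row contained in $\lambda(Q)$ is one of the first $n$.
As before, we obtain a word $y$ that has its label in this row and satisfies \eqref{eq:balanced}.

Because $\lambda(y)$ is not in row $n+1$, every color $j$ forms at most $n$ maximal runs in $y$.
A block that contains both $j$ and another color contains an endpoint of one of these runs.
Thus $f_i(S_j(y))$ depends on at most $2n$ independent bits.
Theorem~\ref{thm:mcd} and the union bound now give $\disc(\cF,k)\le 2t+2d/L$ for every $t>\sqrt{n\ln(2nk)}$ and every $L$, which proves the claim.
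\end{proof}

\section{Open Questions}

We close with two questions that the argument does not answer.

\paragraph{Composite Numbers of Colors.}
Primality enters the proof only through \eqref{eq:exact}.
For composite $k$, a nontrivial shift can fix a nonempty proper subset of a row, and the justification of this step breaks down.

\begin{question}
Is there an equally short proof of the $O(\sqrt{n\log(nk)})$ bound for prime powers $k$? Does this bound hold for all $k$?
\end{question}

\paragraph{The Logarithmic Factor.}
\citet{HMMS25} asked whether the discrepancy for two colors is always $O(\sqrt n)$.
In our proof, as in theirs, the logarithm comes only from the final union bound.
It would be interesting to know whether a labeling that records more than expected values can avoid it.

\begin{thebibliography}{99}

\bibitem[Alon(1987)]{Alon87}
Noga Alon.
\newblock Splitting necklaces.
\newblock \emph{Advances in Mathematics}, 63(3):247--253, 1987.

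\bibitem[Blagojevi\'{c} et~al.(2014)]{BFZ14}
Pavle V.~M. Blagojevi\'{c}, Florian Frick, and G\"unter~M. Ziegler.
\newblock Tverberg plus constraints.
\newblock \emph{Bulletin of the London Mathematical Society}, 46(5):953--967, 2014.

\bibitem[Dold(1983)]{Dold83}
Albrecht Dold.
\newblock Simple proofs of some Borsuk--Ulam results.
\newblock \emph{Contemporary Mathematics}, 19:65--69, 1983.

\bibitem[{Dupr\'e la Tour} and Fujii(2025)]{DF25}
Max {Dupr\'e la Tour} and Kaito Fujii.
\newblock Discrepancy and fair division for non-additive valuations.
\newblock arXiv:2509.16802, 2025.

\bibitem[Filos-Ratsikas et~al.(2021)]{FHSZ21}
Aris Filos-Ratsikas, Alexandros Hollender, Katerina Sotiraki, and Manolis Zampetakis.
\newblock A topological characterization of modulo-$p$ arguments and implications for necklace splitting.
\newblock In \emph{Proceedings of the 32nd ACM-SIAM Symposium on Discrete Algorithms (SODA)}, pages 2615--2634, 2021.
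\newblock Full version: arXiv:2003.11974.

\bibitem[Hanke et~al.(2009)]{HSSZ09}
Bernhard Hanke, Raman Sanyal, Carsten Schultz, and G\"unter~M. Ziegler.
\newblock Combinatorial Stokes formulas via minimal resolutions.
\newblock \emph{Journal of Combinatorial Theory, Series A}, 116(2):404--420, 2009.

\bibitem[Hollender et~al.(2025)]{HMMS25}
Alexandros Hollender, Pasin Manurangsi, Raghu Meka, and Warut Suksompong.
\newblock Discrepancy beyond additive functions with applications to fair division.
\newblock arXiv:2509.09252, 2025.

\bibitem[Joji\'{c} et~al.(2021)]{JPZ21}
Du\v{s}ko Joji\'{c}, Gaiane Panina, and Rade~T. \v{Z}ivaljevi\'{c}.
\newblock Splitting necklaces, with constraints.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 35(2):1268--1286, 2021.

\bibitem[McDiarmid(1989)]{McDiarmid89}
Colin McDiarmid.
\newblock On the method of bounded differences.
\newblock In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.

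\bibitem[Meunier(2008)]{Meunier08}
Fr\'ed\'eric Meunier.
\newblock Polytopal complexes: maps, chain complexes and\dots\ necklaces.
\newblock arXiv:0806.1488, 2008.

\bibitem[Meunier(2014)]{Meunier14}
Fr\'ed\'eric Meunier.
\newblock Simplotopal maps and necklace splitting.
\newblock \emph{Discrete Mathematics}, 323:14--26, 2014.

\bibitem[Simmons and Su(2003)]{SimmonsSu03}
Forest~W. Simmons and Francis~Edward Su.
\newblock Consensus-halving via theorems of Borsuk--Ulam and Tucker.
\newblock \emph{Mathematical Social Sciences}, 45(1):15--25, 2003.

\bibitem[Spencer(1985)]{Spencer85}
Joel Spencer.
\newblock Six standard deviations suffice.
\newblock \emph{Transactions of the American Mathematical Society}, 289(2):679--706, 1985.

\bibitem[Walker(1983)]{Walker83}
James~W. Walker.
\newblock A homology version of the Borsuk--Ulam theorem.
\newblock \emph{The American Mathematical Monthly}, 90(7):466--468, 1983.

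\bibitem[Ziegler(2002)]{Ziegler02}
G\"unter~M. Ziegler.
\newblock Generalized Kneser coloring theorems with combinatorial proofs.
\newblock \emph{Inventiones Mathematicae}, 147(3):671--691, 2002.

\end{thebibliography}

\end{document}
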